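\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\title{Semi-Infinite Wedges by Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newcommand{\Uq}{U_q(\widehat{\mathfrak{sl}}_n)}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\tP}{\widetilde{\Phi}}
\newcommand{\hot}{\,\widehat{\otimes}\,}
\newenvironment{pf}{\noindent{\em Proof.}\hspace{2mm}}{\hfill$\Box$\par\medskip}

\begin{document}
\maketitle
\begin{abstract}
Stern realized the level 1 highest weight modules of $\Uq$, together with
their vertex operators, inside an infinite tensor product of evaluation
modules. A short proof of this realization is given here. It includes the
convergence of the $q$-antisymmetrization, which he left as a conjecture.
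The proof uses two observations about the extreme terms of a tensor, and a
positive definite form. It needs no straightening rules, no specialization
to $q=1$, and no Heisenberg algebra.
\end{abstract}

\section{Representations of $\Uq$ on tensors}
\subsection{Evaluation modules}
Fix $n\geq 2$. Vector spaces are over $\mathbf{C}(q)$ and congruences are
modulo $n$. The symbol $\delta(P)$ is $1$ if $P$ holds and $0$ otherwise.
The algebra $\Uq$ has generators $E_i$, $F_i$, $K_i^{\pm1}$, with
$i\in\mathbf{Z}/n\mathbf{Z}$. The $K_i$ commute with each other, and
\begin{gather}
K_iE_{i'}=q^{C_{ii'}}E_{i'}K_i,\qquad
K_iF_{i'}=q^{-C_{ii'}}F_{i'}K_i, \label{cartan}\\
[E_i,F_{i'}]=\delta(i\equiv i')\,\frac{K_i-K_i^{-1}}{q-q^{-1}},
\label{comm}\\
\sum_{r=0}^{s}(-1)^r\genfrac{[}{]}{0pt}{}{s}{r}X_i^{s-r}X_{i'}X_i^r=0
\qquad (X=E\mbox{ or }F,\quad i\not\equiv i',\quad s=1-C_{ii'}).
\label{serre}
\end{gather}
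Here $C_{ii'}=2\delta(i\equiv i')-\delta(i\equiv i'+1)-\delta(i\equiv i'-1)$,
and the $q$-binomial coefficients are formed from
$[c]=(q^c-q^{-c})/(q-q^{-1})$. A vector has {\em weight}
$\sum c_i\Lambda_i$ if each $K_i$ multiplies it by $q^{c_i}$. Subscripts on
$\Lambda$ are taken modulo $n$.

The evaluation module $V(z)$ has a basis $\{u_a\}_{a\in\mathbf{Z}}$, in
which $u_a$ has weight $\Lambda_a-\Lambda_{a-1}$ and
$$E_iu_a=\delta(a\equiv i+1)\,u_{a-1},\qquad
F_iu_a=\delta(a\equiv i)\,u_{a+1}.$$
The operator $z:u_a\mapsto u_{a-n}$ commutes with this action. In a tensor
product, $z_j$ denotes $z$ acting in the $j$-th factor, and $\Uq$ acts
through
\begin{equation}
\Delta K_i=K_i\otimes K_i,\qquad
\Delta E_i=E_i\otimes K_i+1\otimes E_i,\qquad
\Delta F_i=F_i\otimes 1+K_i^{-1}\otimes F_i. \label{coprod}
\end{equation}
The {\em terms} of a tensor are the basis tensors that occur in it with
non-zero coefficient. The {\em indices} of
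$u_{k_1}\otimes u_{k_2}\otimes\cdots$ are the integers $k_j$.

\subsection{Finite wedges}
Let $T$ act on the right on $V(z)\otimes V(z)$ by
\begin{equation}
(u_a\otimes u_b)T=
\begin{cases}
\displaystyle -q^{1+\delta(a\equiv b)}\,u_b\otimes u_a
+(1-q^2)\sum_{0<nr<a-b}u_{a-nr}\otimes u_{b+nr} & \mbox{if }a>b,\\[4mm]
\displaystyle -q^{1-\delta(a\equiv b)}\,u_b\otimes u_a
+(q^2-1)\sum_{0\leq nr<b-a}u_{a+nr}\otimes u_{b-nr} & \mbox{if }a\leq b,
\end{cases} \label{T}
\end{equation}
where $r$ runs over integers. Notice that $T$ preserves the sum of the two
indices, and keeps both of them in the closed interval with endpoints $a$
and $b$.

Write $T_j$ for $T$ acting in factors $j$ and $j+1$ of $V(z)^{\otimes N}$.
By the affine Schur--Weyl duality of \cite{GRV},
{\em the $T_j$ satisfy the braid relations and $(T_j+1)(T_j-q^2)=0$, and
they commute with $\Uq$.} The normalization is that of
\cite[\S1.2]{KMS} and \cite{Stern}. Their formula becomes (\ref{T}) on
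writing $z^jv_s=u_{s-nj}$ and expanding the divided differences. Apart
from this, the only result quoted below is that an irreducible highest
weight module is determined by its highest weight.

For $\sigma\in S_N$, let $T_\sigma$ be the product of the $T_j$ along a
reduced word for $\sigma$, and set
$$A_N=\sum_{\sigma\in S_N}T_\sigma,\qquad
u_{k_1}\wedge\cdots\wedge u_{k_N}
=(u_{k_1}\otimes\cdots\otimes u_{k_N})A_N.$$
Summing over cosets shows that $1+T_j$ is both a left and a right factor
of $A_N$. Hence $T_jA_N=A_NT_j=q^2A_N$. In particular every wedge $x$ is
{\em antisymmetric}, meaning that $xT_j=q^2x$ for all $j$. Also, a wedge
with two equal adjacent indices is zero, because
$(u_a\otimes u_a)T=-u_a\otimes u_a$.

The next two lemmas are the combinatorial basis of the proof.

\begin{lemma}\label{last}
Let $c$ be $1$ or $2$, and suppose that $k_1,\ldots,k_M\geq b+c$. If
$\sigma\in S_{M+1}\setminus S_M$, then every term of
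$(u_{k_1}\otimes\cdots\otimes u_{k_M}\otimes u_b)T_\sigma$ has last index
at least $b+c$.
\end{lemma}
\begin{pf}
The coset decomposition of $S_{M+1}$ gives
$T_\sigma=T_\tau T_MT_{M-1}\cdots T_j$ with $\tau\in S_M$ and $j\leq M$.
After $T_\tau$ has acted, each term ends in some $u_a\otimes u_b$ with
$a\geq b+c$. By (\ref{T}), $T_M$ replaces the last index by $a$ or by
$b+nr$ with $r\geq1$. Both are at least $b+c$, since $n\geq 2$. The
remaining operators do not touch the last factor.
\end{pf}

\begin{lemma}\label{lead}
A non-zero antisymmetric $x\in V(z)^{\otimes N}$ has a term whose indices
are strictly decreasing.
\end{lemma}
\begin{pf}
Let $(k_1,\ldots,k_N)$ be the lexicographically greatest sequence of
indices in $x$, and suppose that $k_j\leq k_{j+1}$. Keep only the terms of
$x$ that agree with this sequence outside positions $j,j+1$ and have index
sum $k_j+k_{j+1}$ in those positions. They give a non-zero
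$y\in V(z)\otimes V(z)$ with $yT=q^2y$. By maximality, every term
$u_a\otimes u_b$ of $y$ has $a\leq b$.

Choose the term with $a$ least. If $a<b$, then (\ref{T}) shows that
$u_b\otimes u_a$ arises from this term and from no other. It therefore
occurs in $yT$ but not in $y$. If $a=b$, then $y$ is a multiple of
$u_a\otimes u_a$, and $yT=-y$. Both cases contradict $yT=q^2y$.
\end{pf}

\subsection{The thermodynamic limit}
A sequence of integers $\bk=(k_1,k_2,\ldots)$ has {\em charge} $m$ if
$k_j=m+1-j$ for almost all $j$. Its {\em degree} is
$\sum_j(k_j-(m+1-j))$, and it is {\em ordered} if it is strictly
decreasing. The ordered sequences of charge $m$ and degree $d$ correspond
to the partitions of $d$. Put
$$u_\bk=u_{k_1}\otimes u_{k_2}\otimes\cdots,\qquad
u_{(m)}=u_m\otimes u_{m-1}\otimes u_{m-2}\otimes\cdots.$$
Let $\cT_m$ be the space of all linear combinations, finite or infinite, of
the $u_\bk$ of charge $m$. A series in $\cT_m$ is said to {\em converge} if
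each $u_\bk$ occurs in only finitely many of its summands.

Give $u_{(m)}$ the weight $\Lambda_m$, and let weights add in tensor
products. This is consistent with $u_{(m)}=u_m\otimes u_{(m-1)}$, and it
defines $K_i$ on $\cT_m$. The summands of the infinitely iterated coproduct
are
\begin{align*}
E_i^{(j)}&=1\otimes\cdots\otimes1\otimes E_i\otimes K_i\otimes
K_i\otimes\cdots,\\
F_i^{(j)}&=K_i^{-1}\otimes\cdots\otimes K_i^{-1}\otimes F_i\otimes1\otimes
1\otimes\cdots,
\end{align*}
with $E_i$ or $F_i$ in position $j$. Each of them shifts a single index by
one, and so acts on all of $\cT_m$.

With $S_\infty=\bigcup_NS_N$, the semi-infinite wedges are the series
$$w_\bk=u_{k_1}\wedge u_{k_2}\wedge\cdots=u_\bk A,\qquad
A=\sum_{\sigma\in S_\infty}T_\sigma.$$
Write $v_m=u_{(m)}A$. For a module $M$, let $V(z)\hot M$ be the module of
formal sums $\sum_au_a\otimes y_a$, where $y_a\in M$ and $y_a=0$ for large
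$a$.

\begin{thm}\label{main}
Let $m\in\mathbf{Z}$.
\begin{enumerate}
\item[(a)] Every $w_\bk$ of charge $m$ converges, with coefficients in
$\mathbf{Z}[q]$. The span $\cF_m\subset\cT_m$ of these wedges has the
ordered wedges as a basis.
\item[(b)] The series $E_i=\sum_jE_i^{(j)}$ and $F_i=\sum_jF_i^{(j)}$
converge on $\cF_m$, commute with antisymmetrization, and make $\cF_m$ a
$\Uq$-module of level $1$. The wedge $v_m$ generates the irreducible module
$V_{\Lambda_m}$ of highest weight $\Lambda_m$. The whole of $\cF_m$ is the
direct sum of this submodule and of copies of it generated in positive
degrees. Let $p:\cF_m\to V_{\Lambda_m}$ be the projection.
\item[(c)] Separating the first factor from the others defines an
intertwiner $\tP:\cF_m\to V(z)\hot\cF_{m-1}$. If $\omega_r\in\cF_{m-1}$
denotes the wedge $u_m\wedge u_{m-1}\wedge\cdots$ with $u_{m-r}$ omitted,
then
\begin{equation}
\tP(v_m)=\sum_{r\geq0}(-q)^rq^{\lfloor r/n\rfloor}\,
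u_{m-r}\otimes\omega_r. \label{vac}
\end{equation}
\item[(d)] Define the vertex operator
$\Phi=(1\otimes p)\tP:V_{\Lambda_m}\to V(z)\hot V_{\Lambda_{m-1}}$. For
each $N\geq 1$ there is a scalar power series $f_N$ in
$z_1/z_2,\ldots,z_{N-1}/z_N$, with constant term $1$, such that the
$N$-fold compositions satisfy
$$\Phi^N=f_N\cdot(1\otimes p)\,\tP^N\qquad\mbox{on }V_{\Lambda_m}.$$
In particular, the coefficient of $v_{m-N}$ in $\Phi^N(v_m)$ is
$f_N\cdot u_m\wedge u_{m-1}\wedge\cdots\wedge u_{m-N+1}$.
\end{enumerate}
\end{thm}

\bigskip
\noindent
{\bf Remarks}

\smallskip
\noindent
1. The theorem collects the results of \cite[\S4]{Stern}, where the space
$F_{(i)}$, $1\leq i\leq n$, is the present $\cF_{i-n}$. In that paper the
convergence of $w_\bk$, in the weaker $q$-adic sense, is a conjecture. The
infinite coproduct is handled formally, and irreducibility is obtained by
deformation from $q=1$. Formula (\ref{vac}) is derived for $n=2$ by an
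induction on four families of tensors. The argument for (d) takes as known
that a space of $N$-point intertwiners is one-dimensional.

\smallskip
\noindent
2. The standard rigorous treatment is that of Kashiwara, Miwa and Stern
\cite{KMS}, generalized in \cite{KMPY}. It avoids the infinite sums by
defining Fock space as a quotient. It finds the basis from straightening
rules and the case $q=1$, and it decomposes the module by constructing a
Heisenberg action and comparing characters. It then factors the wedging
operator using the existence and uniqueness theorem for vertex operators.
In the same setting, Bershtein and Gonin \cite{BG} construct the splitting
operator by proving that its finite versions stabilize. The proof below
stays inside $\cT_m$. There the two lemmas give the basis, and the
splitting operator needs no limit.

\section{Representations of $\Uq$ on wedges}
\subsection{$q$-antisymmetrization}
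For $x\in\cT_m$, write the part of $x$ whose terms end in $u_{(m-N)}$ as
$x^{[N]}\otimes u_{(m-N)}$. Call $x^{[N]}$ the $N$-th {\em truncation} of
$x$. Then $x^{[N-1]}$ is the coefficient of $u_{m-N+1}$ in the last factor
of $x^{[N]}$, and any infinite set of truncations determines $x$.

Say that $N$ is {\em large for $\bk$} if $k_j>m-N$ for $j\leq N$ and
$k_j=m+1-j$ for $j>N$. Such an $N$ always exists, and every greater integer
is then large for $\bk$ as well.

\begin{prop}\label{conv}
The series $w_\bk$ converges. If $N$ is large for $\bk$, then
$w_\bk^{[N]}=u_{k_1}\wedge\cdots\wedge u_{k_N}$.
\end{prop}
\begin{pf}
If $\sigma\notin S_N$, then $\sigma\in S_{M+1}\setminus S_M$ for some
$M\geq N$. By Lemma \ref{last} with $c=1$, every term of $u_\bk T_\sigma$
has an index greater than $m-M$ in position $M+1$. Such a term does not end
in $u_{(m-N)}$. So only the finitely many $\sigma\in S_N$ contribute to the
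$N$-th truncation. Any given basis tensor ends in $u_{(m-N)}$ for all
sufficiently large $N$, and the result follows.
\end{pf}

By (\ref{T}), the coefficients of $w_\bk$ lie in $\mathbf{Z}[q]$, and all
its terms have the degree and weight of $u_\bk$.

\begin{prop}\label{basis}
An element $x\in\cT_m$ lies in $\cF_m$ if and only if it involves finitely
many degrees and, for all sufficiently large $N$, the truncation $x^{[N]}$
has all its indices greater than $m-N$ and is antisymmetric. Every non-zero
element of $\cF_m$ has an ordered term. The ordered wedges form a basis of
$\cF_m$.
\end{prop}
\begin{pf}
The conditions on degrees and indices force $x^{[N]}$ to be a finite sum,
so antisymmetry makes sense. Let $\mathcal G$ be the space of all $x$
satisfying the stated conditions. It is graded by degree, and it contains
$\cF_m$ by Proposition \ref{conv}.

If $0\neq x\in\mathcal G$, apply Lemma \ref{lead} to $x^{[N]}$ with $N$
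sufficiently large. The strictly decreasing term so obtained has last index
greater than $m-N$, and hence gives an ordered term of $x$. Consequently
the degree $d$ part of $\mathcal G$ has dimension at most the number of
ordered sequences of degree $d$.

Now let $\bk$ be ordered and $\sigma\neq1$. By Lemma \ref{last}, every term
$u_\bl$ of $u_\bk T_\sigma$ has $l_j>k_j$ at the last position where $\bl$
and $\bk$ differ. Thus $w_\bk$ is $u_\bk$ plus terms that come later in a
fixed total order. The ordered wedges are therefore linearly independent.
By the dimension bound they form a basis of $\mathcal G$, and
$\mathcal G=\cF_m$.
\end{pf}

This proves (a). In particular, $\cF_m$ has no elements of negative degree,
and its degree $0$ part is spanned by $v_m$.

\subsection{The infinite coproduct}
\begin{prop}\label{act}
For $X=E_i$ or $F_i$, the series $\sum_jX^{(j)}w_\bk$ converges to
$\sum_j(X^{(j)}u_\bk)A$, which is a finite sum of wedges. If $x\in\cF_m$
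and $N$ is sufficiently large, then
\begin{equation}
(Xx)^{[N]}=X\,x^{[N]} \label{trunc}
\end{equation}
holds for $X=F_i$ with any $i$, and for $X=E_i,K_i^{\pm1}$ with
$i\not\equiv m-N$.
\end{prop}
\begin{pf}
Suppose that $N-2$ is large for $\bk$. For $j\geq N$, the tensor
$X^{(j)}u_\bk$ is zero or has two equal adjacent indices, so its
antisymmetrization vanishes. Hence $y=\sum_j(X^{(j)}u_\bk)A$ is a finite
sum over $j<N$. The integer $N$ is large for each tensor occurring in it.

The operator $X^{(1)}+\cdots+X^{(N)}$ changes no index beyond position $N$.
On $N$-th truncations it acts as $\epsilon X$, where
$\epsilon=q^{\delta(i\equiv m-N)}$ for $X=E_i$ and $\epsilon=1$ for
$X=F_i$. Since $X$ commutes with $A_N$, Proposition \ref{conv} gives
\begin{equation}
\Bigl(\,\sum_{j\leq N}X^{(j)}w_\bk\Bigr)^{[N]}
=\epsilon X\,w_\bk^{[N]}=y^{[N]}+R. \label{boundary}
\end{equation}
The remainder $R$ comes from $X$ acting on the last factor $u_{m-N+1}$. For
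$X=F_i$ it vanishes, because $k_{N-1}=m-N+2$. For $X=E_i$ it is
$$R=\delta(i\equiv m-N)\;q\;
u_{k_1}\wedge\cdots\wedge u_{k_{N-1}}\wedge u_{m-N}.$$
Here $k_1,\ldots,k_{N-1}\geq m-N+2$. By Lemma \ref{last} with $c=2$, no
term of $R$ has last index $m-N+1$. Truncating (\ref{boundary}) once more
therefore gives
$$\Bigl(\,\sum_{j\leq N}X^{(j)}w_\bk\Bigr)^{[N-1]}=y^{[N-1]}.$$
So each basis tensor has the same coefficient in $y$ as in every
sufficiently long partial sum. This is the asserted convergence.

For $E_i$ and $F_i$ in the cases listed in (\ref{trunc}), $\epsilon=1$ and
$R=0$, so (\ref{trunc}) follows from (\ref{boundary}). For $K_i^{\pm1}$ it
holds because $K_i$ fixes $u_{(m-N)}$.
\end{pf}

Let complex conjugation act on $\mathbf{C}(q)$, fixing $q$. Give $\cF_m$
the Hermitian form in which the ordered wedges are orthonormal. It is
positive definite: if $x\neq0$, then $(x,x)$ is positive at all but
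finitely many real values of $q$.

Adjoints are read off from Proposition \ref{act}. When $\bk$ is ordered,
shifting one entry by one gives either an ordered sequence or a vanishing
wedge. Suppose that raising an entry $k_j\equiv i$ gives an ordered
sequence $\bl$. Let $K_i$ act by $q^a$ on the factors of $u_\bk$ before
position $j$, and by $q^b$ on those after it. Then
$$(F_iw_\bk,w_\bl)=q^{-a},\qquad (w_\bk,E_iw_\bl)=q^b,\qquad
K_iw_\bk=q^{a+1+b}w_\bk.$$
These are all the non-zero matrix entries, so
\begin{equation}
K_i^*=K_i,\qquad E_i^*=q^{-1}F_iK_i,\qquad F_i^*=qK_i^{-1}E_i. \label{adj}
\end{equation}

\begin{prop}
The operators $E_i$, $F_i$, $K_i^{\pm1}$ on $\cF_m$ satisfy the relations
of $\Uq$.
\end{prop}
\begin{pf}
Relations (\ref{cartan}) hold by inspection of weights. Relation
(\ref{comm}) and the Serre relations for $F$ hold in every
$V(z)^{\otimes N}$. By (\ref{trunc}), when either of them is applied to
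$x\in\cF_m$, its two sides have the same $N$-th truncation for all
sufficiently large $N\not\equiv m-i$. There are infinitely many such $N$,
so the two sides are equal.

Finally, take the adjoint of the left side of the Serre relation for $E$,
using (\ref{adj}), and move the $K$'s to the right. Since
$C_{ii'}=C_{i'i}$, every summand acquires the same power of $q$. The result
is the left side of the Serre relation for $F$ times an invertible
operator, and so it vanishes.
\end{pf}

\subsection{Highest weight modules}
A tensor $u_\bk$ of charge $m$ has weight
$\Lambda_{m-N}+\sum_{j\leq N}(\Lambda_{k_j}-\Lambda_{k_j-1})$ for large
$N$. Hence every weight $\sum c_i\Lambda_i$ of $\cF_m$ satisfies
\begin{equation}
\sum_ic_i=1,\qquad\sum_i i\,c_i\equiv m. \label{wt}
\end{equation}
The first equation says that the level is $1$.

Let $H\subset\cF_m$ be the common kernel of the $E_i$. It is graded by
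degree and by weight. Choose an orthogonal basis $\{h_\alpha\}$ of $H$ that
is homogeneous for both gradings, with $h_0=v_m$. Let $d_\alpha$ be the
degree of $h_\alpha$. Then $d_\alpha>0$ for $\alpha\neq0$, and each degree
occurs only finitely often.

\begin{prop}\label{dec}
The submodules $M_\alpha$ generated by the $h_\alpha$ are irreducible of
highest weight $\Lambda_m$, and $\cF_m=\bigoplus_\alpha M_\alpha$.
\end{prop}
\begin{pf}
By (\ref{adj}), $H$ is the orthogonal complement of $\sum_iF_i\cF_m$. The
graded pieces are finite-dimensional, so
$\cF_m=H\oplus\sum_iF_i\cF_m$. Induction on degree shows that the
$M_\alpha$ span $\cF_m$.

Since $M_\alpha=\mathbf{C}(q)h_\alpha+\sum_iF_iM_\alpha$, it is orthogonal
to $h_\beta$ for $\beta\neq\alpha$. By (\ref{adj}) it is then orthogonal to
all of $M_\beta$. Thus the sum is direct, and
$H\cap M_\alpha=\mathbf{C}(q)h_\alpha$. The $E_i$ lower the degree, so
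every non-zero submodule meets $H$ non-trivially. Hence $M_\alpha$ is
irreducible.

If $h_\alpha$ has weight $\sum c_i\Lambda_i$, then (\ref{comm}) and
(\ref{adj}) give
$$(F_ih_\alpha,F_ih_\alpha)=q^{1-c_i}\,[c_i]\,(h_\alpha,h_\alpha).$$
Evaluating at a generic real $q>0$ shows that $c_i\geq0$. By (\ref{wt}),
the weight is $\Lambda_m$.
\end{pf}

This completes the proof of (b), with $V_{\Lambda_m}=M_0$.

\bigskip
\noindent
{\bf Remark} \hspace{1mm}
The matrix entries found above are those of the Fock representation of
Hayashi and Misra--Miwa \cite{Hayashi,MM}. Comparing Fock space with finite
wedge spaces is a familiar device; see \cite{KMS,TU,BG}. The proof of
Proposition \ref{dec} is the classical unitarity argument \cite{KacRaina},
applied directly over $\mathbf{C}(q)$.

\subsection{Vertex operators}
Each $x\in\cT_m$ is uniquely a sum $\sum_au_a\otimes x_a$ with
$x_a\in\cT_{m-1}$. This expression is $\tP(x)$. If $x$ has degree $d$, then
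$x_a$ has degree $d+m-a$. It will be useful to note that, by
(\ref{coprod}), a sum $\sum_a u_a\otimes y_a$ is killed by $E_i$ exactly
when
\begin{equation}
E_iy_a=-\delta(a\equiv i)\,K_iy_{a+1}\qquad\mbox{for all }a. \label{rec}
\end{equation}

\begin{prop}
The map $\tP$ is an intertwiner from $\cF_m$ to $V(z)\hot\cF_{m-1}$, and it
satisfies (\ref{vac}).
\end{prop}
\begin{pf}
Let $x\in\cF_m$. Since $x^{[N+1]}=\sum_au_a\otimes x_a^{[N]}$, each $x_a$
inherits the conditions of Proposition \ref{basis}. So $x_a\in\cF_{m-1}$.
For large $a$ it involves only negative degrees, and hence vanishes. The
intertwining property follows by summing over $j$ in the identities
$$E_i^{(1)}=E_i\otimes K_i,\quad E_i^{(j+1)}=1\otimes E_i^{(j)},\qquad
F_i^{(1)}=F_i\otimes1,\quad F_i^{(j+1)}=K_i^{-1}\otimes F_i^{(j)}.$$
All these sums converge by Proposition \ref{act}.

Now write $\tP(v_m)=\sum_au_a\otimes y_a$. No index in $v_m$ exceeds $m$,
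so the same is true of $y_{m-r}$, which has degree $r$. Only one ordered
sequence of charge $m-1$ and degree $r$ has no entry above $m$, namely the
one defining $\omega_r$. The wedge $\omega_r$ also has no index above $m$.
Subtracting a suitable multiple of it from $y_{m-r}$ therefore leaves no
ordered term. By Proposition \ref{basis}, $y_{m-r}=\gamma_r\omega_r$ for
some scalar $\gamma_r$. The coefficient of $u_{(m)}$ shows that
$\gamma_0=1$.

Let $r\geq1$ and $i\equiv m-r$. Proposition \ref{act} gives
$E_i\omega_r=\omega_{r-1}$. The weight of $\omega_{r-1}$ is
$\Lambda_m-\Lambda_{m-r+1}+\Lambda_{m-r}$, so $K_i$ multiplies it by
$q^{1+\delta(r\equiv0)}$. Thus (\ref{rec}) with $a=m-r$ reads
$\gamma_r=-q^{1+\delta(r\equiv0)}\gamma_{r-1}$, which is (\ref{vac}).
\end{pf}

This proves (c). To treat compositions, let
$\iota_\alpha:V_{\Lambda_m}\to\cF_m$ be the isomorphism onto $M_\alpha$
that sends $v_m$ to $h_\alpha$. It raises degrees by $d_\alpha$. Let
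$p_\alpha:\cF_m\to V_{\Lambda_m}$ be the corresponding projections, so that
$\sum_\alpha\iota_\alpha p_\alpha=1$ and $p_0=p$. The same notation will
serve for every charge.

\begin{lemma}\label{block}
There are scalars $c_{\beta\alpha}$, zero unless $d_\beta\equiv d_\alpha$,
such that
$$(1\otimes p_\beta)\,\tP\,\iota_\alpha
=c_{\beta\alpha}\,z^{(d_\beta-d_\alpha)/n}\,\Phi.$$
\end{lemma}
\begin{pf}
Put $e=d_\beta-d_\alpha$. Consider the space of intertwiners
$\Psi:V_{\Lambda_m}\to V(z)\hot V_{\Lambda_{m-1}}$ such that, in
$\Psi(v_m)=\sum_au_a\otimes y_a$, each $y_a$ has degree $m-e-a$. The left
side of the lemma belongs to this space.

If $\Psi\neq0$, let $a$ be greatest with $y_a\neq0$. By (\ref{rec}), $y_a$
is killed by every $E_i$, so it is a multiple of $v_{m-1}$. Comparing
degrees gives $a=m-e$, and comparing weights gives $a\equiv m$. Hence the
space is zero unless $n$ divides $e$. If $n$ divides $e$, then
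$\Psi\mapsto y_{m-e}$ embeds the space in the line spanned by $v_{m-1}$.
The space is then spanned by $z^{e/n}\Phi$, for which $y_{m-e}=v_{m-1}$.
\end{pf}

The case $e=0$ of this proof also shows that $\Phi$ is the unique vertex
operator compatible with degrees and having leading term
$u_m\otimes v_{m-1}$.

\begin{prop}
Part (d) of Theorem \ref{main} holds.
\end{prop}
\begin{pf}
Apply $\Phi^N$ to a vector and fix a coordinate in $V_{\Lambda_{m-N}}$. The
intermediate degrees are non-negative, so the exponent sum of
$z_1,\ldots,z_l$ is bounded below for each $l<N$. The exponent sum of all
$N$ variables takes finitely many values. Thus multiplication by power
series in the ratios $z_l/z_{l+1}$ is well defined on the result.

Insert $\sum_\alpha\iota_\alpha p_\alpha=1$ between consecutive factors of
$(1\otimes p)\tP^N\iota_0$. Lemma \ref{block} turns this operator into
$g_N\Phi^N$, where
$$g_N=\sum_{\alpha_1,\ldots,\alpha_{N-1}}
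c_{0\alpha_{N-1}}\cdots c_{\alpha_2\alpha_1}c_{\alpha_10}
\prod_{l=1}^{N-1}(z_l/z_{l+1})^{d_{\alpha_l}/n}.$$
In each non-zero summand, every $d_{\alpha_l}$ is a multiple of $n$. Each
monomial arises only finitely often. The constant term comes from
$\alpha_1=\cdots=\alpha_{N-1}=0$, and it equals $1$ because $c_{00}=1$. So
$g_N$ is an invertible power series, and $f_N=1/g_N$ has the required
property.

Finally, the coefficient of $v_{m-N}$ in an element of $\cF_{m-N}$ is its
degree $0$ component. It is unchanged by $p$, and it equals the coefficient
of the tensor $u_{(m-N)}$. The coefficient of $v_{m-N}$ in
$(1\otimes p)\tP^N(v_m)$ is therefore $v_m^{[N]}$. By Proposition
\ref{conv}, this is $u_m\wedge\cdots\wedge u_{m-N+1}$.
\end{pf}

\bigskip
\noindent
{\bf Remarks}

\smallskip
\noindent
1. For $n=2$ and $m=0$, formula (\ref{vac}) is Proposition 4.2 of
\cite{Stern}. The coefficients are $q^{3(j-1)}$ for $r=2j-2$, and
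$-q^{3(j-1)+1}$ for $r=2j-1$.

\smallskip
\noindent
2. Determining a vertex operator by its leading term is a standard method
\cite{FR,DJO}. Lemma \ref{block} is a weak form of the factorization in
\cite{KMS}, where the operator between the multiplicity spaces is
identified as a Heisenberg vertex operator. The theorem does not specify
$f_N$, and so that identification is not needed here. Explicit
highest-to-highest matrix elements can be found in \cite{Nak}.

\end{document}
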